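\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\wt}{\widetilde}
\newcommand{\ess}{{\rm ess}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\begin{document}

\title[A difference of spectral projections]{The essential spectrum of
a difference of spectral projections: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a pair of self-adjoint operators $H_0$, $H$, a theorem of
A.~Pushnitski identifies the essential spectrum of the difference of
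their spectral projections with an explicit symmetric interval.
We give a short proof of this theorem under its original hypotheses.
We cut the spectral axis at the points of a geometric progression;
the result then follows from the triangle inequality and an explicit
Weyl sequence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

Let $E_0$ and $E$ be the spectral measures of two self-adjoint operators
$H_0$ and $H=H_0+V$, and consider the operator
$$
D(\lambda)=E(-\infty,\lambda)-E_0(-\infty,\lambda).
$$
For $\lambda$ in the continuous spectrum, compactness of $V$ does not
pass to $D(\lambda)$; a rank one example of M.~G.~Krein \cite{Krein},
analysed in \cite{KM}, shows this. A.~Pushnitski \cite{P08} found that
in smooth scattering theory
\begin{equation}
\sigma_\ess(D(\lambda))=[-\alpha(\lambda),\alpha(\lambda)],
\label{a1}
\end{equation}
where $2\alpha(\lambda)$ is the norm distance from the scattering matrix
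to the identity. The main theorem of his paper \cite{P10} establishes
\eqref{a1}, with a different formula for $\alpha(\lambda)$, under a
differentiability assumption at the single point $\lambda$.
The results of \cite{P10} on trace class perturbations and on piecewise
continuous functions of $H_0$ and $H$ are deduced from it.
Our aim is to simplify the proof of this theorem, which is stated below
as Theorem~\ref{th1}.

The proof in \cite{P10} passes to $D(\lambda)^2$ by the theory of two
projections. It localises in energy by means of a compactness theorem
for $\tan^{-1}H-\tan^{-1}H_0$, taken from \cite{P01}. It then factorises
a product of spectral projections through a space of vector valued
functions, and compares the resulting operator valued Hankel operators
with a model whose spectrum is taken from \cite{P08}. Hankel models are
also the basis of the later papers \cite{PY,FP,P14}, which obtain finer
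information under stronger assumptions. We know of no other proof in the
generality of \cite{P10}.

None of these steps is needed below. Take $\lambda=0$, cut both
half-lines at the points $\pm(1+h)^{-n}$, $n\in\Z$, and view
$X=E(-\infty,0)E_0(0,\infty)$ as a block matrix. We argue as follows.
\begin{enumerate}[\rm (i)]
\item
On a single block, $H$ and $H_0$ are almost scalar. Hence the block of
$X$ is, up to a relative error $h$, a normalised block of $V$ times a
number $c_{m-n}$.
\item
The triangle inequality, applied to the diagonals of the matrix, bounds
the essential norm of $X$ in terms of $\sum_k c_k$. This is a Riemann sum
for $\int_0^\infty x^{-1/2}(1+x)^{-1}dx=\pi$.
\item
Truncated plane waves $e^{in\theta}$ give approximate eigenvectors of
$D(0)$. By the intermediate value theorem for $\sum_k c_ke^{ik\theta}$,
the corresponding eigenvalues fill the interval \eqref{a1}.
\end{enumerate}
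Apart from the definition of $H$, we use only textbook facts: the
spectral theorem, basic properties of compact operators and Weyl's
criterion.

Finally, we indicate the origin of the ingredients. From \cite{P08,P10}
we keep the idea of studying a product of spectral projections, the
equality of the kernels of $H_0$ and $H$, and the way of computing the
limit $\alpha(\lambda)$. Step (i) is the argument behind the $\sin\Theta$
theorem of C.~Davis and W.~M.~Kahan \cite{DK}. Summation over diagonals
and testing on plane waves are standard for band-dominated and Toeplitz
matrices; see e.g. \cite{RRS}. The numbers $c_k$ discretise the classical
reduction of the Carleman operator to a convolution
\cite[Section~10.2]{Peller}, and the vectors $f_j\pm g_j$ of
Section~\ref{sec.c2} are suggested by the geometry of two subspaces
\cite{Halmos}.

\section{Main result}\label{sec.b}

\subsection{The definition of the operator $H$}

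Our setting is that of \cite{P10}. The self-adjoint operator $H_0$ acts
in an infinite dimensional Hilbert space $\calH$ and need not be
semi-bounded. Put $R_0(z)=(H_0-zI)^{-1}$ and
$\Lambda=(\abs{H_0}+I)^{1/2}$. The perturbation $V=G^*JG$ is specified by
an operator $G$ from $\calH$ to a Hilbert space $\calK$ and an operator
$J$ in $\calK$ such that
\begin{equation}
J=J^*\text{ is bounded},\quad
\Dom\Lambda\subset\Dom G,\quad
W=G\Lambda^{-1}\text{ is compact}.
\label{b1}
\end{equation}
Let $T_0(z)=W\Lambda^2R_0(z)W^*$. The standard construction of the sum
$H_0+V$ (see \cite[Sections~1.9, 1.10]{Yafaev}) gives the following.
For non-real $z$, the operator $I+T_0(z)J$ is boundedly invertible, and
\begin{equation}
R(z)=R_0(z)-(GR_0(\overline z))^*J(I+T_0(z)J)^{-1}GR_0(z)
\label{b2}
\end{equation}
is the resolvent of a self-adjoint operator $H$ which satisfies
$\Dom H\subset\Dom\Lambda$ and
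\begin{equation}
(f_0,Hf)-(H_0f_0,f)=(JGf_0,Gf),\quad f_0\in\Dom H_0,\quad f\in\Dom H.
\label{b3}
\end{equation}
Since $G(GR_0(\overline z))^*=T_0(z)$, multiplication of \eqref{b2} by
$G$ yields
\begin{equation}
GR(z)=(I+T_0(z)J)^{-1}GR_0(z).
\label{b4}
\end{equation}
Thus $GR_0(z)$ and $GR(z)$ are compact, and so are $GE_0(\Delta)$ and
$GE(\Delta)$ for every bounded interval $\Delta$.

\subsection{Main result}

Choose $\nu\in\R$ and for $x>\nu$ put
$$
F_0(x)=GE_0[\nu,x)\bigl(GE_0[\nu,x)\bigr)^*,\qquad
F(x)=GE[\nu,x)\bigl(GE[\nu,x)\bigr)^*.
$$

\begin{theorem}[{\cite[Theorem~2.1]{P10}}]\label{th1}
Let \eqref{b1} hold, and let $F_0$ and $F$ be differentiable in the
operator norm at a point $\lambda>\nu$. Then the limit
\begin{equation}
\alpha(\lambda)=\lim_{\varepsilon\to+0}\frac{\pi}{2\varepsilon}
\norm{(GE_0(\lambda-\varepsilon,\lambda+\varepsilon))^*J
GE(\lambda-\varepsilon,\lambda+\varepsilon)}
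\label{b5}
\end{equation}
exists and is given by
\begin{equation}
\alpha(\lambda)=\pi\norm{F_0'(\lambda)^{1/2}JF'(\lambda)^{1/2}}.
\label{b6}
\end{equation}
Moreover,
\begin{equation}
\sigma_\ess\bigl(E(-\infty,\lambda)-E_0(-\infty,\lambda)\bigr)
=[-\alpha(\lambda),\alpha(\lambda)].
\label{b7}
\end{equation}
\end{theorem}

\section{Proof of Theorem~\ref{th1}}\label{sec.c}

A shift of $H_0$ and $H$ makes $\lambda=0$. We write $D$, $\alpha$,
$F_0'$, $F'$ for the values at zero and $\R_\pm$ for the open half-lines,
and set
$$
Q=(F')^{1/2}J(F_0')^{1/2},\qquad \varkappa=\norm{Q}=\norm{Q^*}.
$$
The operators $F_0'$, $F'$ are norm limits of non-negative compact
operators, so $Q$ is well defined and compact.

\subsection{The proof of \eqref{b6}}\label{sec.c1}

For an interval $\Delta$ of finite length $\abs{\Delta}>0$, let
$$
A(\Delta)=\abs{\Delta}^{-1/2}GE_0(\Delta),\qquad
B(\Delta)=\abs{\Delta}^{-1/2}GE(\Delta).
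$$

\begin{lemma}\label{lma1}
Fix $c>0$, and let $\Delta$ run over the intervals $[a,b)$ and $(a,b)$
with $\abs{a},\abs{b}\leq c\abs{\Delta}$. Then, in the operator norm:

{\rm (i)} $A(\Delta)A(\Delta)^*\to F_0'$ and
$B(\Delta)B(\Delta)^*\to F'$ as $\abs{\Delta}\to0$;

{\rm (ii)} $A(\Delta)\to0$ and $B(\Delta)\to0$ as
$\abs{\Delta}\to\infty$.
\end{lemma}

\begin{proof}
(i) For $\Delta=[a,b)$ we have
$A(\Delta)A(\Delta)^*=(F_0(b)-F_0(a))/(b-a)$; now use
$F_0(x)=F_0(0)+xF_0'+o(x)$. For $\Delta=(a,b)$, replace $F_0(a)$ by
$F_0(a+0)$, which has the same expansion. The same applies to
$B(\Delta)$.

(ii) Let $\tau=\abs{\Delta}\geq1$. The operators
$\tau^{1/2}\Lambda R_0(i\tau)$ and $\Lambda^2R_0(i\tau)$ are uniformly
bounded functions of $H_0$. They tend strongly to zero as
$\tau\to\infty$, and so do their adjoints. As $W$ is compact, we get
$\tau^{1/2}\norm{GR_0(i\tau)}\to0$ and $\norm{T_0(i\tau)}\to0$.
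By \eqref{b4}, also $\tau^{1/2}\norm{GR(i\tau)}\to0$. Since
$\norm{(H-i\tau)E(\Delta)}\leq(c+1)\tau$, it follows that
$\norm{B(\Delta)}\leq(c+1)\tau^{1/2}\norm{GR(i\tau)}\to0$.
The same estimate works for $A(\Delta)$.
\end{proof}

For bounded operators $A$, $B$, two applications of the identity
$\norm{B^*Y}=\norm{(BB^*)^{1/2}Y}$ give
$\norm{B^*JA}=\norm{(BB^*)^{1/2}J(AA^*)^{1/2}}$. Hence, for intervals as
in the lemma,
\begin{equation}
\norm{B(\Delta')^*JA(\Delta)}\to\varkappa
\quad\text{as } \abs{\Delta},\abs{\Delta'}\to0.
\label{c1}
\end{equation}
The choice $\Delta=\Delta'=(-\varepsilon,\varepsilon)$ shows that the
limit \eqref{b5} exists and $\alpha=\pi\varkappa$. This is \eqref{b6}.

\subsection{Reduction to a product of spectral projections}\label{sec.c2}

By Lemma~\ref{lma1}(i),
$\norm{GE_0(\{0\})}\leq\norm{GE_0(-\varepsilon,\varepsilon)}\to0$, so $G$
vanishes on $\Ker H_0$; likewise, it vanishes on $\Ker H$. Now
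\eqref{b3} shows that $\Ker H_0\perp\Ran H$ and $\Ker H\perp\Ran H_0$.
Thus $E_0(\{0\})=E(\{0\})$, and therefore
\begin{equation}
D=X-\wt X^*,\qquad X=E(\R_-)E_0(\R_+),\quad \wt X=E_0(\R_-)E(\R_+).
\label{c2}
\end{equation}

Let $\norm{Y}_\ess$ be the distance from $Y$ to the compact operators.
We call $\sum_n Y_n$ an \emph{orthogonal sum} if $Y_n=P_nY_nP_n'$, where
each of $\{P_n\}$, $\{P_n'\}$ is a family of mutually orthogonal
projections. The norm of such a sum is $\sup_n\norm{Y_n}$. Consequently,
its essential norm is at most $\max_n\norm{Y_n}_\ess$ if the sum is
finite, and at most $\limsup_{\abs{n}\to\infty}\norm{Y_n}$ if $n\in\Z$
and all $Y_n$ are compact.

In Sections~\ref{sec.c3}--\ref{sec.c5} we prove

\begin{theorem}\label{th2}
{\rm (i)} $\norm{X}_\ess\leq\alpha$.

{\rm (ii)} For every $\mu\in(0,\alpha)$ there are sequences
$f_j\in\Ran E_0(\R_+)$ and $g_j\in\Ran E(\R_-)$, weakly convergent to
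zero, such that
$$
\norm{f_j}\to1,\quad \norm{g_j}\to1,\quad
\norm{Xf_j-\mu g_j}\to0,\quad \norm{X^*g_j-\mu f_j}\to0.
$$
\end{theorem}

The proof uses only \eqref{b3}, Lemma~\ref{lma1} and the compactness of
$A(\Delta)$, $B(\Delta)$. These facts, and the value of $\alpha$, are
preserved if we interchange $H_0$ and $H$ and replace $J$ by $-J$.
So we also have $\norm{\wt X}_\ess\leq\alpha$.

\begin{proof}[Proof of Theorem~\ref{th1}]
1. Formula \eqref{c2} represents $D$ as an orthogonal sum. Thus
$\norm{D}_\ess\leq\alpha$ and $\sigma_\ess(D)\subset[-\alpha,\alpha]$.
If $\alpha=0$, this proves \eqref{b7}, because $\dim\calH=\infty$.

2. Let $0<\mu<\alpha$ and take $f_j$, $g_j$ from Theorem~\ref{th2}(ii).
Then $(f_j,g_j)=(Xf_j,g_j)\to\mu$, and so $\mu\leq1$. As this holds for
every $\mu\in(0,\alpha)$, we have $\mu<\alpha\leq1$. Hence
$\norm{f_j\pm g_j}^2\to2(1\pm\mu)>0$. By \eqref{c2}, $Df_j=Xf_j$ and
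$Dg_j=D^*g_j=X^*g_j$, so that
$$
(D\mp\mu I)(f_j\pm g_j)=(Xf_j-\mu g_j)\pm(X^*g_j-\mu f_j)\to0.
$$
Weyl's criterion gives $\pm\mu\in\sigma_\ess(D)$. Since $\sigma_\ess(D)$
is closed, \eqref{b7} follows.
\end{proof}

\subsection{The matrix of $X$}\label{sec.c3}

Fix $h\in(0,1)$ and for $n\in\Z$ put
$$
x_n=(1+h)^{-n},\qquad \Delta_n^+=[x_n,x_{n-1}),\qquad
\Delta_n^-=[-x_{n-1},-x_n).
$$
The intervals $\Delta_n^\pm$ partition $\R_\pm$, have length $hx_n$, and
are admissible in Lemma~\ref{lma1} with $c=(1+h)/h$. Denote
\begin{gather*}
X_{m,n}=E(\Delta_m^-)E_0(\Delta_n^+),\qquad
A_n=A(\Delta_n^+),\qquad B_m=-B(\Delta_m^-),
\\
c_k=c_{-k}=\frac{h\sqrt{x_k}}{1+x_k}.
\end{gather*}
We have $c_k=\abs{\Delta_k^+}w(x_k)$, where $w(x)=x^{-1/2}(1+x)^{-1}$ is
decreasing and $\int_0^\infty w=\pi$. Thus
$\int_{\Delta_k^+}w\leq c_k\leq(1+h)\int_{\Delta_{k+1}^+}w$, and so
\begin{equation}
\pi\leq\sum_{k\in\Z}c_k\leq(1+h)\pi.
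\label{c3}
\end{equation}

\begin{lemma}\label{lma2}
Each $X_{m,n}$ is compact, and
\begin{equation}
\norm{X_{m,n}-c_{m-n}B_m^*JA_n}\leq h\norm{X_{m,n}}.
\label{c4}
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{b3} with $f_0\in\Ran E_0(\Delta_n^+)$ and
$f\in\Ran E(\Delta_m^-)$ reads
$HX_{m,n}-X_{m,n}H_0=-h\sqrt{x_mx_n}\,B_m^*JA_n$.
Add $(x_m+x_n)X_{m,n}$ to both sides and divide by $x_m+x_n$:
$$
X_{m,n}-c_{m-n}B_m^*JA_n
=\frac{(H+x_mI)E(\Delta_m^-)}{x_m+x_n}X_{m,n}
-X_{m,n}\frac{(H_0-x_nI)E_0(\Delta_n^+)}{x_m+x_n}.
$$
The numerators have norms at most $hx_m$ and $hx_n$, which gives
\eqref{c4}. Since $B_m^*JA_n$ is compact, the same identity gives
$\norm{X_{m,n}}_\ess\leq h\norm{X_{m,n}}_\ess$, that is,
$\norm{X_{m,n}}_\ess=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}(i)}\label{sec.c4}

By \eqref{c4}, $(1-h)\norm{X_{m,n}}\leq c_{m-n}\norm{B_m^*JA_n}$.
By Lemma~\ref{lma1} and \eqref{c1}, the sequences $A_n$, $B_n$ are
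bounded, and for fixed $k$ the norm $\norm{B_{n+k}^*JA_n}$ tends to
$\varkappa$ as $n\to+\infty$ and to zero as $n\to-\infty$. Therefore,
with $C$ independent of $n$ and $k$,
\begin{equation}
\norm{X_{n+k,n}}\leq Cc_k,\qquad
\limsup_{\abs{n}\to\infty}\norm{X_{n+k,n}}\leq\frac{\varkappa c_k}{1-h}.
\label{c5}
\end{equation}
The $k$-th diagonal $X_k=\sum_n X_{n+k,n}$ is an orthogonal sum of
compact operators, so $\norm{X_k}\leq Cc_k$ and
$\norm{X_k}_\ess\leq\varkappa c_k/(1-h)$. The series $\sum_k X_k$
converges in norm, and its sum is $X$, as it has the same blocks.
Using \eqref{c3}, we obtain
$$
\norm{X}_\ess\leq\sum_k\norm{X_k}_\ess\leq\frac{1+h}{1-h}\,\alpha.
$$
It remains to let $h\to0$. \qed

\subsection{Proof of Theorem~\ref{th2}(ii)}\label{sec.c5}

1. Let $0<\mu<\alpha=\pi\varkappa$, and take $h<\min\{1,2\mu/\varkappa\}$.
The function $t(\theta)=\sum_k c_ke^{ik\theta}$ is real, even and
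continuous. Its mean value is $c_0=h/2<\mu/\varkappa$, while
$t(0)\geq\pi>\mu/\varkappa$ by \eqref{c3}. So we can fix $\theta$ with
\begin{equation}
\varkappa\, t(\theta)=\varkappa\, t(-\theta)=\mu.
\label{c6}
\end{equation}

2. Since $Q$ is compact, there are unit vectors $\xi$, $\eta$ with
$Q\xi=\varkappa\eta$ and $Q^*\eta=\varkappa\xi$. Put
$u=\varkappa^{-1}J(F')^{1/2}\eta$ and
$v=\varkappa^{-1}J(F_0')^{1/2}\xi$. Then $(F_0')^{1/2}u=\xi$ and
$(F')^{1/2}v=\eta$, whence
$$
(F_0'u,u)=(F'v,v)=1,\qquad JF_0'u=\varkappa v,\qquad JF'v=\varkappa u.
$$
Set $\varphi_n=A_n^*u\in\Ran E_0(\Delta_n^+)$ and
$\psi_n=B_n^*v\in\Ran E(\Delta_n^-)$. By Lemma~\ref{lma1}(i), as
$n\to+\infty$ with $k$ fixed, we have $\norm{\varphi_n}\to1$,
$\norm{\psi_n}\to1$ and, in norm,
$$
B_{n+k}^*JA_n\varphi_n=\varkappa\psi_{n+k}+o(1),\qquad
A_n^*JB_{n+k}\psi_{n+k}=\varkappa\varphi_n+o(1).
$$
Together with \eqref{c4} and \eqref{c5}, this gives
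\begin{align}
\limsup_{n\to+\infty}
\norm{X_{n+k,n}\varphi_n-\varkappa c_k\psi_{n+k}}
&\leq\frac{h\varkappa c_k}{1-h},
\label{c7}
\\
\limsup_{n\to+\infty}
\norm{X_{n+k,n}^*\psi_{n+k}-\varkappa c_k\varphi_n}
&\leq\frac{h\varkappa c_k}{1-h}.
\label{c8}
\end{align}

3. Consider the truncated plane waves
$$
f^{(N)}=\frac1{\sqrt N}\sum_{n=N+1}^{2N}e^{in\theta}\varphi_n,\qquad
g^{(N)}=\frac1{\sqrt N}\sum_{n=N+1}^{2N}e^{in\theta}\psi_n.
$$
By orthogonality, their norms tend to $1$ as $N\to\infty$. A shift of the
index by a fixed $k$ changes at most $2\abs{k}$ terms, and so
\begin{multline*}
X_kf^{(N)}-\varkappa c_ke^{-ik\theta}g^{(N)}
\\
=\frac1{\sqrt N}\sum_{n=N+1}^{2N}e^{in\theta}
\bigl(X_{n+k,n}\varphi_n-\varkappa c_k\psi_{n+k}\bigr)+O(N^{-1/2}).
\end{multline*}
The terms of this sum lie in the mutually orthogonal subspaces
$\Ran E(\Delta_{n+k}^-)$. By \eqref{c7}, the norm of the left side has
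upper limit at most $h\varkappa c_k/(1-h)$ as $N\to\infty$. This norm is
also $O(c_k)$ uniformly in $N$, so we may sum over $k$ by dominated
convergence. In view of \eqref{c6} and \eqref{c3}, the result is
\begin{equation}
\limsup_{N\to\infty}\norm{Xf^{(N)}-\mu g^{(N)}}
\leq\frac{h(1+h)}{1-h}\,\alpha.
\label{c9}
\end{equation}
The same calculation for $X_k^*g^{(N)}-\varkappa c_ke^{ik\theta}f^{(N)}$,
with \eqref{c8} in place of \eqref{c7}, gives the bound \eqref{c9} for
$\norm{X^*g^{(N)}-\mu f^{(N)}}$.

4. Take $h=h_j\to0$ and let $f_j=f^{(N)}$, $g_j=g^{(N)}$, where $N=N_j$
is so large that $x_N<1/j$, the norms of $f_j$, $g_j$ are within $1/j$ of
$1$, and both errors in step~3 exceed the right side of \eqref{c9} by at
most $1/j$. Then the four limits in Theorem~\ref{th2}(ii) hold. Finally,
$f_j\in\Ran E_0(0,1/j)$ and $g_j\in\Ran E(-1/j,0)$. These projections
tend strongly to zero, so $f_j$ and $g_j$ tend weakly to zero. \qed

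\end{document}
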